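\documentclass{article}

\usepackage{amsmath, amssymb, amsthm, cite, hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{rmrk}[lemma]{Remark}

\title{Tricycling Geodesics, One Link at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Perline and Tabachnikov discovered that, along a geodesic motion of a planar 2-linkage with no-slip constraints, the three vertices trace 2-soliton curves of the planar filament equation, all with the same parameters. Their proof uses Gr\"obner bases. We give a short proof by hand. Conservation of angular momentum replaces one link by an affine function on the plane, and the condition that remains is symmetric in the two ends of the other link. The argument covers equal and unequal lengths, includes singular geodesics, and also yields complete integrability.
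\end{abstract}

\tableofcontents

\section{Introduction} \label{sect:intro}

A bicycle can be modeled by a segment of fixed length whose rear end moves only in the direction of the segment. Among the motions joining two given placements, one may look for those with the shortest front track. It was shown in \cite{2D} that in the plane these front tracks are elastic curves, and in \cite{BJT} that in space they are Kirchhoff rods.

Perline and Tabachnikov \cite{PT} posed the same problem for a {\it tricycle}. Two links $xy_1$ and $xy_2$, of lengths $2\ell_1$ and $2\ell_2$, are hinged at $x$, and the velocity of each midpoint $m_j$ must be parallel to its link. A {\it tricycling geodesic} is such a motion that locally minimizes the length of the path of $x$.

Their answer is phrased in terms of the planar filament equation, which moves a curve with velocity $\frac12\kappa^2T+\kappa'N$; see \cite{LP}. Here $(T,N)$ is the Frenet frame, $\kappa$ is the curvature, and prime is the derivative in arc length. The first three conserved functionals of this flow have the Euler--Lagrange operators
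$$
E_0=\kappa,\quad E_2=\kappa''+\tfrac12\kappa^3,\quad
E_4=\kappa''''+\tfrac52\kappa^2\kappa''+\tfrac52\kappa\kappa'^2+\tfrac38\kappa^5 .
$$
A curve is an {\it elastica} if $E_2+cE_0=0$ for a constant $c$. It is a {\it 2-soliton with parameters} $a,b$ if
$$
aE_0+bE_2+E_4=0 .
$$

The main theorem of \cite{PT} says that the paths of $x,y_1,y_2$ along a tricycling geodesic are 2-solitons with the same parameters, that $a$ is an explicit quadratic function of $b$, and that the path of $x$ is an elastica when $\ell_1=\ell_2$ (Theorems 4 and 7 and Corollary 8.1 of the arXiv version). For unequal lengths, the proof computes five derivatives of the curvature by machine, reduces them modulo a Gr\"obner basis, and solves for $a$ and $b$. Similar computations treat $y_1$ and $y_2$. The authors ask for a proof without such calculations, and we know of no earlier one.

The proof given here rests on one observation. By conservation of angular momentum, the curvature of the path of $x$ splits as $\kappa=f(x)+u$, where $f$ is an affine function on the plane and $u$ solves a first order linear equation involving only the link $xy_1$. This property implies that the path is a 2-soliton, and it survives the exchange of $x$ and $y_1$.

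Several ingredients are borrowed. The Hamiltonian setting and the formula for $\kappa$ in Lemma \ref{lm:mom} come from \cite{PT}. The exchange of the ends of a link is the bicycle, or B\"acklund, transformation \cite{BLPT}, which was applied to geodesics in \cite{2D,BJT}. That the curvature of an elastica is an affine function of position is classical. For a single bicycle, \cite{BJT} uses the spatial form of this fact, and also expands a constant vector in the Frenet frame; our vector $W$ in Section \ref{sect:Ba} is a variant of that device. Everything we need is proved below, except for the Pontryagin maximum principle.

Section \ref{sect:1link} collects the kinematics of one link. Section \ref{sect:eq} derives the geodesic equations, and Section \ref{sect:sing} shows that singular geodesics satisfy them too. The key statement, about a single link, is in Section \ref{sect:Ba}, and the theorem is deduced from it in Section \ref{sect:main}. Section \ref{sect:int} recovers complete integrability and the relation with the filament flow, and Section \ref{sect:concl} lists some questions.

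\section{Review of 1-linkage kinematics} \label{sect:1link}

Let $J$ be the rotation through $90^\circ$, so that $N=JT$. Consider a link $xy$ of length $2\ell$ whose midpoint $m$ does not slip, and let $x$ move with unit speed. The symbols $T,N,\kappa$ refer to the path of $x$. Let $\alpha$ be the direction of $x-m$, and define $\lambda, w, v,\omega$ by
$$
\lambda=\ell^{-2},\qquad w=\lambda(x-m)=vT-\omega N .
$$
Then $|w|^2=v^2+\omega^2=\lambda$.

The no-slip condition says that $m'$ is the orthogonal projection of $T$ to the link. Therefore
\begin{equation} \label{eq:w}
m'=\frac{v}{\lambda}\,w,\qquad w'=\lambda T-vw=\omega Jw .
\end{equation}
In particular, $\omega=\alpha'$ is the angular velocity of the link. Differentiating $v=w\cdot T$ and $\omega=-w\cdot N$ gives
\begin{equation} \label{eq:vo}
v'=-\omega(\kappa-\omega),\qquad \omega'=v(\kappa-\omega).
\end{equation}
We shall repeatedly use the following consequence of (\ref{eq:w}):
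\begin{equation} \label{eq:key}
\text{if}\quad u'=vu,\quad\text{then}\quad (uw)'=\lambda uT .
\end{equation}

The velocity $y'=2m'-T$ is the mirror image of $T$ in the link. Hence $y$ also has unit speed, and all of the above applies with $x$ and $y$ exchanged. We call this exchange the {\it flip} and mark its effect by a tilde. The directions of $x'$ and $y'$ add up to $2\alpha$, so
\begin{equation} \label{eq:flip}
\kappa+\tilde\kappa=2\omega,\qquad \tilde w=-w,\qquad \tilde v=-v,\qquad \tilde\omega=\omega .
\end{equation}

\section{Geodesic equations and angular momentum} \label{sect:eq}

For the tricycle, we use the same notation with an index $j=1,2$. As in \cite{PT}, the configuration space $\mathcal C$ consists of the triples $(x,\alpha_1,\alpha_2)$ with $m_1\ne m_2$ or, equivalently, $w_1\neq w_2$. The constraints read $\alpha_j'=Jw_j\cdot x'$.

Let $p\in\mathbb R^2$ and $\eta_1,\eta_2$ be the momenta conjugate to $x$ and $\alpha_1,\alpha_2$. On an admissible velocity, this covector takes the value $L\cdot x'$, where
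$$
L=p+J(\eta_1w_1+\eta_2w_2).
$$
The sub-Riemannian Hamiltonian is thus $H=\frac12|L|^2$. Since $\partial w_j/\partial\alpha_j=Jw_j$, Hamilton's equations on the level $H=\frac12$ are
\begin{equation} \label{eq:Ham}
x'=T=L,\qquad \alpha_j'=\omega_j,\qquad p'=0,\qquad \eta_j'=v_j\eta_j .
\end{equation}
Applying $J$ to $T=L$, we get
\begin{equation} \label{eq:p}
Jp=N+\eta_1w_1+\eta_2w_2 .
\end{equation}

\begin{lemma} \label{lm:mom}
For every solution of (\ref{eq:Ham}) there is an affine function $\mu$ on the plane, with gradient $Jp$, such that
$$
\kappa=\lambda_1\eta_1+\lambda_2\eta_2,\qquad \mu(x)=\eta_1+\eta_2 .
$$
\end{lemma}

\begin{proof}
By (\ref{eq:key}), the derivative of (\ref{eq:p}) is $0=(-\kappa+\lambda_1\eta_1+\lambda_2\eta_2)T$. The $T$-component of (\ref{eq:p}) is $(Jp\cdot x)'=(\eta_1+\eta_2)'$.
\end{proof}

The second formula is the conservation of angular momentum.

\section{Singular geodesics} \label{sect:sing}

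In general, a sub-Riemannian geodesic need not come from the Hamiltonian flow. For the tricycle it always does.

\begin{prop} \label{prop:sing}
Every tricycling geodesic, parameterized by arc length, is the projection of a solution of (\ref{eq:Ham}).
\end{prop}

\begin{proof}
We use the maximum principle in the following form \cite[Chapters 3, 4]{ABB}. A unit speed minimizer with $x'=T(t)$ has a Lipschitz lift to $T^*\mathcal C$ that solves Hamilton's equations for the time-dependent Hamiltonian $L\cdot T(t)$. Moreover, either $L=T$, or $L\equiv0$ and the covector never vanishes. In both cases $p'=0$ and $\eta_j'=v_j\eta_j$ almost everywhere, and the first case is (\ref{eq:Ham}).

Suppose that $L\equiv 0$. Differentiating with the help of (\ref{eq:key}) gives $\lambda_1\eta_1+\lambda_2\eta_2=0$. Neither $\eta_j$ can vanish, since the other one and $p$ would vanish with it. A second differentiation therefore gives $v_1=v_2=:v$. Thus $T$ is orthogonal to $w_1-w_2\ne0$, and the curve is tangent to an analytic line field on $\mathcal C$. A minimizer does not turn back, so the curve is analytic.

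By (\ref{eq:vo}), the equality $v_1'=v_2'$ reads $(\omega_1-\omega_2)(\kappa-\omega_1-\omega_2)=0$. The first factor is not zero, because $w_1\ne w_2$. Hence $\kappa=\omega_1+\omega_2$, and (\ref{eq:vo}) gives $\kappa'=v\kappa$. Now choose the new momenta
$$
\eta_1=\kappa/\lambda_1,\qquad \eta_2=0,\qquad p=T-\eta_1Jw_1 .
$$
Then $p'=0$ by (\ref{eq:key}), so (\ref{eq:Ham}) holds.

Thus every short arc of a geodesic has the required lift, and the geodesic is analytic. Extend the momenta from one such arc by the linear equations $p'=0$, $\eta_j'=v_j\eta_j$. The equality $T=L$ persists by analyticity.
\end{proof}

\section{B\"acklund transformations that preserve 2-solitons} \label{sect:Ba}

We first replace the fourth order equation by one of second order.

\begin{lemma} \label{lm:crit}
Let a unit speed curve $x$ satisfy
\begin{equation} \label{eq:second}
E_2+b\kappa+F(x)=0,
\end{equation}
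where $b$ is a constant and $F$ is an affine function. Then the quantity $a$ defined by
\begin{equation} \label{eq:a}
2a=\kappa'^2+\tfrac14\kappa^4+b\kappa^2+2\kappa F(x)+2\,\nabla F\cdot N
\end{equation}
is constant, and the curve is a 2-soliton with parameters $a,b$.
\end{lemma}

\begin{proof}
Since $(\nabla F\cdot N)'=-\kappa F(x)'$, we have $a'=\kappa'(E_2+b\kappa+F(x))=0$.

Put $X=E_2+b\kappa$. Then $X''=\kappa''''+\frac32\kappa^2\kappa''+3\kappa\kappa'^2+b\kappa''$, whence
$$
E_4+bE_2=X''+\kappa^2X-\tfrac12\kappa\left(\kappa'^2+\tfrac14\kappa^4+b\kappa^2\right).
$$
Substituting $X=-F(x)$ and $X''=-\kappa\,\nabla F\cdot N$ turns the right hand side into $-a\kappa$.
\end{proof}

Now return to the single link $xy$ of Section \ref{sect:1link}.

\begin{prop} \label{prop:link}
Let $f$ be an affine function, and suppose that $u=\kappa-f(x)$ satisfies $u'=vu$. Then the paths of $x$ and $y$ both satisfy (\ref{eq:second}), with $F=\lambda f$ and the same $b$, and they have the same constant $a$ in (\ref{eq:a}).
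\end{prop}

\begin{proof}
{\it The path of $x$.} Let $g=\nabla f$ and $W=g+uw$. Then $W\cdot T=f(x)'+u'=\kappa'$, and $W'=\lambda uT$ by (\ref{eq:key}). It follows that $(W\cdot N)'=-\kappa\kappa'$, so there is a constant $c$ with
\begin{equation} \label{eq:W}
W=g+uw=\kappa'T-\left(\tfrac12\kappa^2+c\right)N .
\end{equation}
Differentiating $\kappa'=W\cdot T$ gives $E_2+c\kappa=\lambda u$. This is (\ref{eq:second}) with $F=\lambda f$ and $b=c-\lambda$.

\smallskip
{\it The flip preserves the hypothesis.} Let $\tilde u=\tilde\kappa-f(y)$. By (\ref{eq:flip}),
\begin{equation} \label{eq:pm}
\tfrac12(u+\tilde u)=\omega-f(m),\qquad \tfrac12(u-\tilde u)=\kappa-\omega-\frac{g\cdot w}{\lambda}.
\end{equation}
By (\ref{eq:w}) and (\ref{eq:vo}), the derivative of the first expression is $v$ times the second. Since $u'=vu$, this means that $\tilde u'=-v\tilde u=\tilde v\tilde u$. Hence the first step applies to $y$ as well.

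\smallskip
{\it The flip preserves the constants.} The $N$-component of (\ref{eq:W}) is
\begin{equation} \label{eq:gN}
g\cdot N=\omega u-\tfrac12\kappa^2-c .
\end{equation}
From $T=m'+\omega J(x-m)$ we get $N=Jm'-\omega(x-m)$. Together with $\tilde\kappa=2\omega-\kappa$, this turns (\ref{eq:gN}) into
\begin{equation} \label{eq:csym}
c=\tfrac12\kappa\tilde\kappa-\omega f(m)-g\cdot Jm' .
\end{equation}
Next, (\ref{eq:gN}) gives $\kappa f(x)+g\cdot N=\frac12\kappa^2-c-u(\kappa-\omega)$. Insert this in (\ref{eq:a}), and use (\ref{eq:W}) and then (\ref{eq:pm}):
\begin{equation} \label{eq:asym}
\begin{aligned}
2a+c^2+2\lambda c&=\kappa'^2+\left(\tfrac12\kappa^2+c\right)^2-2\lambda u(\kappa-\omega)\\
&=|g|^2+2u\,g\cdot w+\lambda u^2-2\lambda u(\kappa-\omega)\\
&=|g|^2+\lambda u\tilde u .
\end{aligned}
\end{equation}
The final expressions in (\ref{eq:csym}) and (\ref{eq:asym}) are unchanged by the flip, and therefore so are $c$, $b$ and $a$.
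\end{proof}

The case $u=0$ gives Theorem 6 of \cite{PT}.

\begin{cor}
If the path of $x$ is an elastica, then the path of $y$ is a 2-soliton.
\end{cor}

\begin{proof}
If $E_2+c\kappa=0$, then the vector $g=\kappa'T-(\frac12\kappa^2+c)N$ is constant, and $\kappa'=(g\cdot x)'$. Hence $\kappa=f(x)$ for an affine function $f$.
\end{proof}

\begin{rmrk}
Two known facts lie behind Proposition \ref{prop:link}, although the proof uses neither. First, $f(x)$ and $u$ are eigenfunctions, with eigenvalues $0$ and $\lambda$, of the mKdV recursion operator $\partial^2+\kappa\,\partial^{-1}\kappa\,\partial$. Expanding a potential in such ``squared eigenfunctions'' is a standard way to obtain stationary flows; see, e.g., \cite{FH}. Second, (\ref{eq:second}) is the Euler--Lagrange equation for bending energy with constraints on length, area, and the first moments of area (compare \cite{CKPP}). For closed curves, the bicycle transformation preserves all these functionals \cite{Ta}.
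\end{rmrk}

\section{The three paths are 2-soliton curves} \label{sect:main}

Define a vector $V$ and a function $K$ on $T^*\mathcal C$ by
$$
V=\lambda_1\eta_1w_1+\lambda_2\eta_2w_2,\qquad K=\tfrac12(\lambda_1\eta_1+\lambda_2\eta_2)^2+V\cdot JL .
$$
Along a solution of (\ref{eq:Ham}), one has $K=\frac12\kappa^2+V\cdot N$.

\begin{thm}[Perline--Tabachnikov] \label{thm:main}
For all $\ell_1,\ell_2>0$ and every tricycling geodesic, the paths of $x$, $y_1$ and $y_2$ are 2-solitons with the same parameters. More precisely, $K$ is constant along every solution of (\ref{eq:Ham}), and one can take
\begin{equation} \label{eq:ab}
b=-K-\lambda_1-\lambda_2,\qquad 2a=\lambda_1\lambda_2\left(1+|p|^2\right)-(b+\lambda_1+\lambda_2)^2 .
\end{equation}
If $\ell_1=\ell_2$, then the path of $x$ is an elastica.
\end{thm}

\begin{proof}
By Proposition \ref{prop:sing}, it suffices to consider a solution of (\ref{eq:Ham}). Take the link $xy_1$ and the function $f=\lambda_2\mu$. By Lemma \ref{lm:mom},
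$$
u=\kappa-\lambda_2\mu(x)=(\lambda_1-\lambda_2)\eta_1 ,
$$
so $u'=v_1u$, and Proposition \ref{prop:link} applies. By (\ref{eq:p}), the vector in its proof is
$$
W=\lambda_2Jp+(\lambda_1-\lambda_2)\eta_1w_1=\lambda_2N+V .
$$
Comparison with (\ref{eq:W}) shows that $K=-c-\lambda_2$ is constant, and that
\begin{equation} \label{eq:V}
V=\kappa'T+\left(K-\tfrac12\kappa^2\right)N .
\end{equation}
Thus the paths of $x$ and $y_1$ satisfy (\ref{eq:second}) with
$$
b=-K-\lambda_1-\lambda_2,\qquad F=\lambda_1\lambda_2\,\mu ,
$$
and they share the constant $a$. Both $b$ and $F$ are symmetric in the indices $1,2$. So is $a$, since (\ref{eq:a}) computes it from $b$, $F$ and the path of $x$. Exchanging the indices and applying Lemma \ref{lm:crit}, we conclude that all three paths are 2-solitons with parameters $a,b$.

If $\ell_1=\ell_2$, then $u=0$, and the equation $E_2+c\kappa=\lambda_1u$ is that of an elastica.

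It remains to evaluate $a$. Since $Jp-N=\eta_1w_1+\eta_2w_2$, the terms with $w_1\cdot w_2$ cancel in the following difference:
$$
|V|^2-\lambda_1\lambda_2|Jp-N|^2=(\lambda_1-\lambda_2)(\lambda_1^2\eta_1^2-\lambda_2^2\eta_2^2)
=(\lambda_1+\lambda_2)\kappa^2-2\kappa F(x),
$$
where the last step uses Lemma \ref{lm:mom}. By (\ref{eq:V}), the left hand side also equals
$$
\kappa'^2+\tfrac14\kappa^4-K\kappa^2+K^2-\lambda_1\lambda_2\left(1+|p|^2\right)+2\,\nabla F\cdot N .
$$
Equating the two and comparing with (\ref{eq:a}), we find $2a=\lambda_1\lambda_2(1+|p|^2)-K^2$.
\end{proof}

\begin{rmrk}
Our sign of $b$ is that of the introduction of \cite{PT}; Section 10 of that paper uses the opposite sign. With this change, the second formula in (\ref{eq:ab}) is the quadratic relation found there by computer.
\end{rmrk}

\section{Complete integrability and the planar filament equation} \label{sect:int}

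The two other results announced in the abstract of \cite{PT} now follow quickly, again for arbitrary lengths.

\begin{cor}
The functions $p_1,p_2,H,K$ Poisson commute and are independent almost everywhere. On the level $H=\frac12$, the Hamiltonian flow of $K$ moves the point $x$ with velocity
$$
KT-\left(\tfrac12\kappa^2T+\kappa'N\right).
$$
\end{cor}

\begin{proof}
None of the four functions depends on $x$, so $p_1$ and $p_2$ commute with all of them. The bracket $\{H,K\}$ vanishes on the level $H=\frac12$ by Theorem \ref{thm:main}. It is homogeneous in the momenta, so it vanishes on the dense set $H>0$, and hence everywhere.

Where $p=0$ and $w_1\cdot w_2=0$, one has
$$
H=\tfrac12(\lambda_1\eta_1^2+\lambda_2\eta_2^2),\qquad K=-\tfrac12(\lambda_1\eta_1-\lambda_2\eta_2)^2 .
$$
The Jacobian $\partial(H,K)/\partial(\eta_1,\eta_2)$ at $(\eta_1,\eta_2)=(1,0)$ is $\lambda_1^2\lambda_2\neq0$. So the four functions are independent at one point. Since they are analytic and $T^*\mathcal C$ is connected, they are independent almost everywhere.

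Finally, the velocity of $x$ is $\partial K/\partial p=-JV$, and (\ref{eq:V}) gives the stated formula.
\end{proof}

\section{Concluding remarks} \label{sect:concl}

The proof gives slightly more than the 2-soliton property: the three paths solve one and the same equation
$$
\kappa''+\tfrac12\kappa^3+b\kappa+\lambda_1\lambda_2\,\mu=0,
$$
with $\mu$ evaluated at the moving point. This suggests the following versions of questions raised in \cite{PT}.

\begin{itemize}
\item Lemma \ref{lm:mom} holds, with the same proof, for any number of links hinged at $x$. If all links but the first have equal length, then Proposition \ref{prop:link} still shows that $x$ and $y_1$ trace 2-solitons under the Hamiltonian flow. What replaces this proposition for arbitrary lengths?
\item On the sphere and in the hyperbolic plane, the natural substitutes for affine functions are the restrictions of linear functions on the ambient space. Does the flip preserve the corresponding condition?
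\item In $\mathbb R^3$, angular momentum is a Killing field rather than an affine function, as in \cite{BJT}. Do the three paths of a spatial tricycling geodesic again satisfy a common equation?
\end{itemize}

\end{document}
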